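# Seneta–Heyde norming and exceptional times for dynamical branching random walks under optimal assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a branching random walk in the boundary case whose displacements are resampled at rate one. At a fixed time $t$, the critical additive martingale $W_n(t)$ is of order $n^{-1/2}$ and the minimum $M_n(t)$ is close to $\frac32\log n$. We prove that $\sup_{t\le T}W_n(t)$ converges in law with no norming at all, and that $\inf_{t\le T}M_n(t)-\frac12\log n$ converges in law. The limits are Fréchet and Gumbel laws, randomized by the time integral of the limit of the derivative martingale. We also show that $W_n(t)$ fails to tend to $0$ on a set of times of Hausdorff dimension $1/2$, and we compute the full dimension spectrum of exceptional times. This answers a question of Müller and disproves his conjecture that transience of critical branching random walks is dynamically stable. The moment assumptions are those needed for the derivative martingale to have a non-trivial limit.

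## 1. Introduction

Two limit theorems describe the extremal particles of a branching random walk in the boundary case. Aïdékon [3], following Addario-Berry and Reed [1] and Hu and Shi [16], proved that the minimum centred by $\frac32\log n$ converges in law. Aïdékon and Shi [4] proved that the critical additive martingale, multiplied by $\sqrt n$, converges in probability. Both limits are expressed through the derivative martingale, and both theorems hold under the $L\log L$-type condition which characterizes its non-degeneracy [3, 12]. Boutaud and Maillard [10] gave a shorter proof of the second theorem by means of truncated first moments, and proposed this method as a general tool.

These theorems concern a single sample of the process. Since the work of Häggström, Peres and Steif [15] and of Benjamini, Häggström, Peres and Steif [5], a standard test of such a law is to refresh the underlying variables at Poisson times and ask whether the law holds at all times simultaneously. Müller [22] introduced this dynamics for branching random walks. He observed that the speed of the minimum has no exceptional times, and raised the same question for the logarithmic term. He also proved that recurrence and transience are dynamically stable away from criticality, and conjectured that transience remains stable at criticality.

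In this article we show that the critical theory is dynamically sensitive, and we find the limit theorems that replace the two above. The mechanism is as follows. The additive martingale is of order one when some particle descends to about $-\frac12\log n$ at a generation of order $n$. Once the early generations are fixed, this has probability of order $1/n$ at a given time, and it lasts for a time of order $1/n$. The main difficulty is that no horizontal barrier is respected at all times, so the usual truncation of the process is not available. We use three tools:

- a marked version of the Seneta–Heyde theorem, obtained from the truncated first moment estimate of [10];
- a description of the size-biased process over times of order $1/n$, based on reversibility and on three replicas of the spine;
- a local limit theorem in an $L^1$ norm, which tolerates errors in total variation and so requires no peeling lemma.

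The closest analogue of our limit laws that we know concerns branching Brownian motion in $\mathbb R^d$ [18, 6], whose maximal norm is shifted by an integral of the derivative martingale over directions. Our constant $H$ is of Pickands type [24]. For the corresponding Lévy processes see [14], and for the computation of such constants by a change of measure see [13]. Lemma 2.1 adapts an argument of [5, 22], and the scheme of Section 7 is that of limsup random fractals [17].

### Definitions and results

Each vertex $u$ of the Ulam–Harris tree carries a *family* $\Theta_u=(\Theta_u^i)_{i\ge1}$ with entries in $\mathbb R\cup\{+\infty\}$. The families are independent copies of some $\Theta$. Positions are given by $X_\varnothing=0$ and $X_{ui}=X_u+\Theta_u^i$, and vertices at $+\infty$ are ignored. We write $u_k$ for the ancestor of $u$ in generation $k$, and set
$$W_n=\sum_{|u|=n}e^{-X_u},\qquad D_n=\sum_{|u|=n}X_ue^{-X_u},\qquad M_n=\min_{|u|=n}X_u .$$
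Throughout, the branching is supercritical and, with $\widetilde W_1=\sum_{|u|=1}X_u^+e^{-X_u}$,
$$\mathbb E[W_1]=1,\qquad \mathbb E[D_1]=0,\qquad \sigma^2:=\mathbb E\sum_{|u|=1}X_u^2e^{-X_u}\in(0,\infty),\tag{1.1}$$
$$\mathbb E[W_1\log_+^2W_1]<\infty,\qquad \mathbb E[\widetilde W_1\log_+\widetilde W_1]<\infty.\tag{1.2}$$
Under (1.1), $W_n\to0$, $M_n\to\infty$ and $D_n\to D_\infty\ge0$ almost surely [20, 7]. Condition (1.2) is necessary and sufficient for $D_\infty$ to be positive on survival [3, 12]. The process is *non-lattice* if its finite displacements are not confined to a set $a+b\mathbb Z$. Put $c_\sigma=\sqrt{2/(\pi\sigma^2)}$.

We treat two dynamics at once.

- *Family dynamics.* Each family is replaced by an independent copy at the rings of its own rate-one Poisson clock.
- *Edge dynamics*, as in [22]. Each vertex has $d\ge2$ children with i.i.d. displacements, and each displacement has its own rate-one clock.

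In both cases the process is stationary and reversible. Each displacement is governed by one clock, and each family by at most $d$ clocks, where $d=1$ for family dynamics. We write $X_u(t)$, $W_n(t)$ and so on for the quantities at time $t\ge0$. Fix $T>0$ and let
$$I_T=\int_0^TD_\infty(t)\,dt .$$
Let $\Theta'$ be an independent copy of $\Theta$, and let $J,J_1,J_2,\dots$ be i.i.d. in $(-\infty,\infty]$ with
$$\mathbb P(J\in\cdot)=\sum_i\mathbb E\big[e^{-\Theta^i}\mathbf 1_{\Theta'^i-\Theta^i\in\,\cdot}\big].$$
Define
$$H=\mathbb E\Big[\Big(1-\sup_{k\ge1}e^{-(J_1+\dots+J_k)}\Big)^+\Big].$$
We check in Section 2.3 that $H\in(0,1]$.

**Theorem 1.1.** *(i) We have $I_T<\infty$ a.s., and $\int_0^T|\sqrt n\,W_n(t)-c_\sigma D_\infty(t)|\,dt\to0$ in probability.*

*(ii) In the non-lattice case, for every event $A$ and every $w>0$,*
$$\lim_{n\to\infty}\mathbb P\Big(A,\ \sup_{t\le T}W_n(t)\le w\Big)=\mathbb E\Big[\mathbf 1_A\exp\Big(-\frac{H\,I_T}{\sigma^2w}\Big)\Big].$$

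**Theorem 1.2.** *The limit $\gamma=\lim_n\sqrt n\,\mathbb E[e^{-M_n}]$ exists in $(0,\infty)$. In the non-lattice case, for every event $A$ and every $x\in\mathbb R$,*
$$\lim_{n\to\infty}\mathbb P\Big(A,\ \inf_{t\le T}M_n(t)\ge\tfrac12\log n+x\Big)=\mathbb E\Big[\mathbf 1_A\exp\Big(-\frac{\gamma H}{\sigma^2}\,e^xI_T\Big)\Big].$$

The number $\gamma/\sigma^2$ is the constant $C^*$ of Aïdékon's theorem; see Remark 5.1. To state the result on exceptional times, put
$$E_a=\Big\{t\ge0:\limsup_n\frac{\log W_n(t)}{\log n}\ge a\Big\},\qquad E'_a=\Big\{t\ge0:\liminf_n\frac{M_n(t)}{\log n}\le-a\Big\}\subset E_a .$$
We write $\dim_H$ and $\dim_P$ for Hausdorff and packing dimension.

**Theorem 1.3.** *For $a>1/2$, the set $E_a$ is a.s. empty. Let $a\in(-1/2,1/2)$.*

*(i) Almost surely, $\dim_HE_a=\dim_HE'_a=\frac12-a$.*

*(ii) Let $\mathcal K\subset[0,\infty)$ be compact. If $\dim_P\mathcal K<\frac12+a$, then $E_a\cap\mathcal K=\emptyset$ a.s. If $\dim_P\mathcal K>\frac12+a$, then $E'_a\cap\mathcal K\ne\emptyset$ with positive probability.*

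The sets $\{t:W_n(t)\not\to0\}$ and $\{t:\inf_uX_u(t)=-\infty\}$ lie between $E'_a$ and $E_0$ for every $a>0$. Both therefore have dimension $1/2$. We also obtain a counterexample to Müller's conjecture.

**Corollary 1.4.** *Consider binary branching on $\mathbb Z$ under edge dynamics, with steps $+1$ and $-1$ of probabilities $(2+\sqrt3)/4$ and $(2-\sqrt3)/4$. At each fixed time, a.s. only finitely many particles visit $0$. The set of times at which infinitely many particles visit $0$ has Hausdorff dimension $1/2$ a.s.*

Section 2 collects preliminaries. Section 3 deduces the two limit laws from Propositions 3.1 and 3.2. The first of these is proved in Sections 4 and 5, and the second in Section 6. Section 7 treats exceptional times. The appendices contain two lemmas which do not involve branching.

Constants $c,C$ may depend on $T$ and on the law of $\Theta$. The symbols $o_P$ and $O_P$ refer to convergence in probability and to tightness.

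## 2. Spinal decomposition and barriers

### 2.1. The spinal decomposition

Under $\mathbb P^*$, the configuration at time $0$ is the size-biased process of Lyons [20], with spine $(\xi_k)$. That is, the family of $\xi_k$ is biased by $\sum_ie^{-\Theta^i}$, the $i$-th child is chosen as $\xi_{k+1}$ with probability proportional to $e^{-\Theta^i}$, and the other families are unbiased. Clocks and replacements are as under $\mathbb P$. If $\Phi(u)\ge0$ depends on $u$ and on the evolution of the first $n$ generations, then
$$\mathbb E\sum_{|u|=n}e^{-X_u(0)}\Phi(u)=\mathbb E^*[\Phi(\xi_n)].\tag{2.1}$$

Put $S_k(t)=X_{\xi_k}(t)$ and $V_k(t)=\sum_ie^{-\Theta^i_{\xi_k}(t)}$. We omit the argument when $t=0$. The pairs $(S_{k+1}-S_k,V_k)$ are i.i.d. The walk $S$ is centred with variance $\sigma^2$, and $\mathbb E^*\log_+^2V_0<\infty$. When a displacement on the spine is replaced, it changes by an amount distributed as $J$.

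*Branch $j$* consists of the descendants of the siblings of $\xi_{j+1}$. Given the evolution of the spine families, its contribution to $W_p(t)$ has mean at most $e^{-S_j(t)}V_j(t)$.

Suppose $p\le n$ and $t=O(1/n)$. The number of the first $n$ spine families that ring before $t$ is tight. Hence $\max_{j\le n}(S_j-S_j(t))$ and $\max_{j<n}(V_j(t)-V_j)$ are bounded above by tight variables. Moreover $\max_{j<n}\log_+V_j=o_P(\sqrt n)$. Markov's inequality and a union bound then give, uniformly in $j<p$,
$$\text{the contribution of branch $j$ to $W_p(t)$ is at most }\exp\big(-S_j+o_P(\sqrt n)\big).\tag{2.2}$$

### 2.2. The renewal function $R$

Let $R$ be the renewal function of the strict descending ladder heights of $S$. It is harmonic for the walk killed below $0$. For $x\ge0$ we have $R(x)\asymp1+x$ and $R(x+1)-R(x)\le C$. There is $\theta>0$ such that $\theta R(x)/x\to c_\sigma$ and
$$\mathbb P^*\big(\min_{k\le n}S_k\ge-x\big)\sim\frac{\theta R(x)}{\sqrt n},\qquad \mathbb P^*\big(\min_{k\le n}S_k\ge-x\big)\le\frac{CR(x)}{\sqrt{n+1}};\tag{2.3}$$
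see [19] and [10, Section 2.2]. For $x,z\ge0$, [10, Theorem A.3] and [4, Lemma 2.2] give
$$\sum_{k\ge0}\mathbb P^*\big(z+S_k\in[x,x+1],\ \min_{j\le k}S_j\ge-z\big)\le C(1+x\wedge z),\tag{2.4}$$
$$\mathbb P^*\big(\min_{k\le n}S_k\ge0,\ S_n\le x\big)\le C(1+x)^2n^{-3/2}.\tag{2.5}$$
Analogous statements hold for $-S$.

Put $\|f\|=\sum_{k\in\mathbb Z}\sup_{[k,k+1]}|f|$. By the Kolmogorov–Rogozin inequality [23], for all $x\in\mathbb R$ and $y>0$,
$$\mathbb E^*|f(x+S_n)|\le C\|f\|/\sqrt n,\qquad \mathbb E^*[e^{S_n};\,e^{S_n}<y]\le Cy/\sqrt n.\tag{2.6}$$

For $\beta\ge0$, let $W_n^\beta$ and $D_n^\beta$ be the sums of $e^{-X_u}$ and of $R(X_u+\beta)e^{-X_u}$ over those $|u|=n$ whose whole path stays in $[-\beta,\infty)$. The martingale $D_n^\beta$ converges a.s. and in $L^1$ to a limit $D^\beta_\infty$ [3, Proposition A.3], and $\theta D_\infty^\beta\uparrow c_\sigma D_\infty$ as $\beta\to\infty$. The truncated first moment estimate [10, Proposition 3.2] states that for every $a>0$,
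$$\lim_{x\to\infty}\frac1{R(x)}\limsup_{k\to\infty}\mathbb E\big[\sqrt k\,W_k^x;\ \sqrt k\,W_k^x\ge ae^x\big]=0.\tag{2.7}$$
Finally, $\mathbb P(\inf_uX_u\le-x)\le e^{-x}$ by the maximal inequality for $W_n$. Together with (2.3), this gives for $x+\beta\ge0$
$$\mathbb E[1\wedge e^{-x}W_n]\le e^{-x-\beta}+Ce^{-x}R(x+\beta)/\sqrt n.\tag{2.8}$$

### 2.3. A barrier valid at all times

A *path functional of depth $n$* is a supremum of countably many sums $\sum_{|u|=k}\phi(u,X_{u_1},\dots,X_u)$ with $k\le n$ and $\phi\ge0$. Examples are $W_n$, $D_n^\beta$, $e^{-M_n}$ and $\max_{k\le n}W_k$.

**Lemma 2.1.** *Let $F$ be a path functional of depth $n$. Let $\mathcal T\subset[0,T]$ be a finite grid containing $0$ and $T$, with gaps at most $h$. For $a>0$ and $\vartheta\in(0,1)$,*
$$\mathbb P\Big(\sup_{[0,T]}F>a,\ \max_{\mathcal T}F\le(1-\vartheta)a\Big)\le\frac{nh}{\vartheta}\,\mathbb P\Big(\sup_{[0,T]}F>a\Big).$$
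*In particular, $\mathbb P(\sup_{[0,T]}F>a)\le C(1+nT)\,\mathbb P(F(0)>a/2)$, with $C$ absolute.*

*Proof.* The map $t\mapsto F(t)$ is lower semicontinuous from the right. By monotone approximation we may therefore restrict the supremum to a finite set of times. At the first of these times with $F>a$, select finitely many terms of one sum whose total exceeds $a$. Each term is unchanged at the next grid point with probability at least $1-nh$. By Markov's inequality, more than a fraction $\vartheta$ of the total is lost with probability at most $nh/\vartheta$. For the last claim take $\vartheta=1/2$ and $h=1/(4n)$. ∎

Fix $\alpha>0$. Call $u$ *admissible* at time $t$ if $X_{u_k}(t)\ge-\alpha-\lceil\log_2k\rceil$ for $1\le k\le|u|$. Let $\mathcal E_\alpha^m$ be the event that all vertices of the first $m$ generations are admissible throughout $[0,T]$. Applying Lemma 2.1 to $\max_{|u|\le2^i}e^{-X_u}$ gives, uniformly in $m$,
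$$1-\mathbb P(\mathcal E_\alpha^m)\le C\sum_{i\ge0}2^ie^{-\alpha-i}\le Ce^{-\alpha}.\tag{2.9}$$
Thus a quantity is $o_P(1)$ as soon as its expectation on $\mathcal E^m_\alpha$ tends to $0$ for every $\alpha$.

**Lemma 2.2.** *Let $A_k$ be the event that $\xi_k$ is admissible at time $0$. Then $\mathbb P^*(A_k)\le C_\alpha/\sqrt k$, $\mathbb E^*[|S_k|;A_k]\le C_\alpha$, and*
$$\lim_{\beta\to\infty}\limsup_{k\to\infty}\sqrt k\ \mathbb P^*\big(A_k,\ \min_{j\le k}S_j<-\beta\big)=0 .$$

*Proof.* On $(2^i,2^{i+1}]$ the barrier equals $-b_i$, where $b_i=\alpha+i+1$. Let $a_i=\mathbb E^*[R(S_{2^i}+b_i);A_{2^i}]$. Harmonicity gives $\mathbb E^*[R(S_k+b_i);A_k]=a_i$ for $2^i\le k\le2^{i+1}$. By (2.3), $\mathbb P^*(A_{2^{i+1}})\le Ca_i2^{-i/2}$, and therefore $0\le a_{i+1}-a_i\le Ca_i2^{-i/2}$. Hence $(a_i)$ is bounded, which proves the first two bounds. We also get $a_i-a_l\le C_\alpha2^{-l/2}$ for $i\ge l$.

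Let $B_k=\{\min_{j\le k}S_j\ge-b_l\}$, and let $2^{i+1}\le k<2^{i+2}$ with $i>l$. By harmonicity, $\mathbb E^*[R(S_{2^i}+b_l);A_{2^i}\cap B_{2^i}]=a_l$. Consequently,
$$\mathbb P^*(A_k\setminus B_{2^i})\le Ck^{-1/2}\,\mathbb E^*[R(S_{2^i}+b_i);A_{2^i}\setminus B_{2^i}]\le Ck^{-1/2}(a_i-a_l).$$
On $(A_k\cap B_{2^i})\setminus B_k$, the minimum of $S$ over $[2^i,k]$ lies in $[-b_i-1,0]$. Apply (2.6) to $S_{2^i}-S_{2^{i-1}}$. This event then has probability at most $C\,\mathbb P^*(A_{2^{i-1}})\,b_i2^{-i/2}=o(k^{-1/2})$. ∎

Next, let
$$\rho(t)=\mathbb E\sum_ie^{-(\Theta^i(0)+\Theta^i(t))/2}=1-(1-e^{-t})(1-\rho_\infty),\qquad \rho_\infty=\sum_i\big(\mathbb Ee^{-\Theta^i/2}\big)^2=\mathbb Ee^{-J/2}.$$
Condition (1.1) rules out a deterministic $\Theta$, so $\rho_\infty<1$ by Jensen's inequality. Hence $\rho(t)\le e^{-ct}$ on $[0,T]$. It also follows that $J_1+\dots+J_k\to+\infty$ a.s. This walk therefore stays positive with positive probability, and $H>0$.

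**Lemma 2.3.** *Let $s,t\in[0,T]$ and $m\ge2$.*

*(i) For every $f$, $\ \mathbb E\big[\sum_{|v|=m}e^{-X_v(t)}|f(X_v(t))|;\mathcal E^m_\alpha\big]\le C_\alpha\|f\|/m$.*

*(ii) Let $(\Xi_v,\Xi'_v)$ be identically distributed non-negative pairs, independent of the evolution of the first $m$ generations, with means at most $K$. Then for $w>0$,*
$$\mathbb E\big[\#\{|v|=m:e^{-X_v(s)}\Xi_v>w,\ e^{-X_v(t)}\Xi'_v>w\};\mathcal E^m_\alpha\big]\le\frac{C_\alpha K}{wm}e^{-cm|t-s|}.$$

*Proof.* Let $k=\lfloor m/2\rfloor$. For (i), use (2.1), Lemma 2.2 on the first $k$ steps, and (2.6) on the remaining ones.

For (ii), put $\bar X=(X(s)+X(t))/2$. A counted vertex satisfies $e^{\bar X_v}<\sqrt{\Xi_v\Xi'_v}/w$. The many-to-one walk of $\bar X$, normalized by $\rho(|t-s|)$, has a step law which dominates $e^{-T}$ times the law of $S_1$. It therefore satisfies (2.6) uniformly in $s$ and $t$. Given the first $k$ generations, the expected number of counted descendants of a vertex $u$ with $|u|=k$ is thus at most
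$$CKe^{-\bar X_u}\rho(|t-s|)^{m-k}/(w\sqrt m).$$
Use $2e^{-\bar X_u}\le e^{-X_u(s)}+e^{-X_u(t)}$, sum over the $u$ admissible at both times, and apply Lemma 2.2. ∎

## 3. Outline of the proof of Theorems 1.1 and 1.2

We prove the two limit laws together. In *case W*, put $F_n=W_n$ and $\nu_n=1$. In *case M*, put $F_n=e^{-M_n}$ and $\nu_n=\sqrt n$. Both theorems describe $\sup_{t\le T}\nu_nF_n(t)$.

Fix $\varepsilon>0$ and $\delta\in(0,1/2]$, and set
$$m=\lfloor\delta n\rfloor,\qquad p=n-m,\qquad N=\lceil Tn/\varepsilon\rceil,\qquad h=T/N,\qquad t_i=ih.$$
Note that $nh\to\varepsilon$. Let $\mathcal G_m$ be generated by the evolution of the first $m$ generations. For $|v|=m$, let $F_p(v,t)$ be the functional $F_p$ of the subtree of $v$, with positions measured from $v$, and put
$$Z_v(t)=\nu_ne^{-X_v(t)}F_p(v,t).$$
Given $\mathcal G_m$, the processes $Z_v$ are independent. Their sum in case W, and their maximum in case M, is $\nu_nF_n$.

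Let $Y$ be the compound Poisson process with rate one and jump law $J$. For $0\le L\le\infty$ define
$$H_L(s)=\mathbb E\Big[\Big(1-\sup_{1\le l\le L}e^{-Y(sl)}\Big)^+\Big],$$
with $H_0=1$. The variable defining $H_\infty(s)$ vanishes unless $Y$ jumps before time $s$. Conditioning on a single such jump gives
$$H_\infty(s)\le s,\qquad H_\infty(s)/s\to H\quad(s\to0).\tag{3.1}$$
Put
$$\Gamma_L=\frac1{\sigma^2}\int_\delta^1\frac{H_L(\varepsilon k)}{\varepsilon k}\,\frac{dk}{\pi\sqrt{k(1-k)}}\ \ \text{(case W)},\qquad \Gamma_L=\frac{\gamma}{\sigma^2}\,\frac{H_L(\varepsilon)}{\varepsilon}\ \ \text{(case M)}.$$

The first proposition computes the intensity of exceedances, counting each cluster once.

**Proposition 3.1.** *The limit $\gamma$ exists in $(0,\infty)$. Suppose that the process is non-lattice. Let $L<\infty$, and let $\chi:[0,\infty)\to[0,1]$ be Lipschitz, non-decreasing and zero on some interval $[0,w]$ with $w>0$. Put $\kappa=\int_0^\infty\chi(z)z^{-2}dz$ and*
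$$\pi_i=\sum_{|v|=m}\mathbb E\Big[\Big(\chi(Z_v(t_i))-\chi\big(\max_{1\le l\le L}Z_v(t_i+lh)\big)\Big)^+\,\Big|\,\mathcal G_m\Big],$$
*where an empty maximum is $0$. Then $\sum_{i=0}^N\pi_i\to\kappa\Gamma_LI_T$ and $\max_{i\le N}\pi_i\to0$ in probability.*

The second shows that the early generations cannot make $W_n$ large.

**Proposition 3.2.** *With $b=4\log m$, the variables $m^{-1/2}\sup_{t\le T}D^b_m(t)$, $m\ge2$, are tight.*

On $\mathcal E^m_\alpha$ and for large $m$, all particles of the first $m$ generations stay above $-b/2$. Then $W_m\le D^b_m/R(b/2)$, so Proposition 3.2 implies
$$\sup_{t\le T}W_m(t)=o_P(\sqrt m).\tag{3.2}$$

*Proof of Theorems 1.1(ii) and 1.2.* For $a>0$, let $\lambda_i(a)=\sum_v\mathbb P(Z_v(t_i)>a\mid\mathcal G_m)$. Proposition 3.1 with $L=0$ shows that $\sum_i\lambda_i(a)$ is tight and that $\max_i\lambda_i(a)\to0$ in probability. Hence
$$\sum_{i\le N}\lambda_i(a)^2=o_P(1).\tag{3.3}$$

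*Step 1: the largest contribution.* Let $Z^*=\max_{v,\,i\le N}Z_v(t_i)$ and $P_v=\mathbb E[\chi(\max_{i\le N}Z_v(t_i))\mid\mathcal G_m]$. We use the telescoping identity
$$\chi\big(\max_{i\le N}z_i\big)=\sum_{i=0}^N\Big(\chi(z_i)-\chi\big(\max_{i<j\le N}z_j\big)\Big)^+.$$
It bounds $|\sum_vP_v-\sum_i\pi_i|$ by the conditional expectation of the sum of two counts:

- the number of $(v,i,j)$ with $i+L<j\le N$ and $Z_v(t_i)\wedge Z_v(t_j)>w$;
- the number of $(v,i)$ with $N-L<i\le N$ and $Z_v(t_i)>w$.

By Lemma 2.3(ii), its expectation on $\mathcal E^m_\alpha$ is at most
$$\frac{C_\alpha}{wm}\Big(N\sum_{l>L}e^{-cmhl}+L\Big).$$
This vanishes as $n\to\infty$ and then $L\to\infty$. Hence $\sum_vP_v\to\kappa\Gamma_\infty I_T$ in probability.

Next,
$$\sum_vP_v^2\le\sum_{i,j\le N}\sum_v\mathbb P(Z_v(t_i)>w\mid\mathcal G_m)\,\mathbb P(Z_v(t_j)>w\mid\mathcal G_m).$$
The terms with $|i-j|\le L$ are negligible by (3.3). The others are bounded by Lemma 2.3(ii), now with $\Xi_v$ and $\Xi'_v$ independent. So $\sum_vP_v^2\to0$, and $\prod_v(1-P_v)\to\exp(-\kappa\Gamma_\infty I_T)$ in probability. Approximating indicator functions by $\chi$ from both sides, we obtain for every $w>0$
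$$\mathbb P(Z^*\le w\mid\mathcal G_m)\to\exp(-\Gamma_\infty I_T/w)\quad\text{in probability}.\tag{3.4}$$

*Step 2: the other contributions.* Let $B=\max_{i\le N}\big(\nu_nF_n(t_i)-\max_vZ_v(t_i)\big)$. In case M it is zero. In case W we claim that
$$\lim_{\delta\to0}\limsup_{n\to\infty}\mathbb P(B>\eta)=0\quad\text{for all }\varepsilon,\eta>0.\tag{3.5}$$
Let $\mu_i=\sum_v\mathbb E[Z_v(t_i)\wedge1\mid\mathcal G_m]$. By (2.8) with $\beta=b$, we have $\mu_i\le CD^b_m(t_i)/\sqrt n$ on $\mathcal E^m_\alpha$ for large $n$. By Proposition 3.2, it is enough to prove that $B\le\max_i\mu_i+o_P(1)$ for fixed $\delta$.

Take $a\in(0,1)$. By (3.3), with probability tending to one there is no $i$ for which two different $Z_v(t_i)$ exceed $a$. In that case $B\le\max_i\sum_vZ_v(t_i)\mathbf 1_{Z_v(t_i)\le a}$. The conditional Chebyshev inequality and Lemma 2.3(ii) with $s=t$ give
$$\mathbb P\Big(\exists i:\sum_vZ_v(t_i)\mathbf 1_{Z_v(t_i)\le a}>\mu_i+\eta,\ \mathcal E^m_\alpha\Big)\le\frac{N+1}{\eta^2}\int_0^a2z\,\frac{C_\alpha}{zm}\,dz .$$
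The right-hand side vanishes as $n\to\infty$ and then $a\to0$. This proves (3.5).

*Step 3: conclusion.* By Lemma 2.1, for $\vartheta\in(0,1/2)$,
$$\mathbb P\big(A,Z^*\le(1-2\vartheta)w\big)-\mathbb P(B>\vartheta w)-\frac{nh}\vartheta\ \le\ \mathbb P\Big(A,\sup_{t\le T}\nu_nF_n(t)\le w\Big)\ \le\ \mathbb P(A,Z^*\le w).$$
Suppose first that $A\in\mathcal G_k$ for some $k$. Let successively $n\to\infty$, $\delta\to0$, $\varepsilon\to0$ and $\vartheta\to0$, using (3.4) and (3.5). By (3.1), $\Gamma_\infty$ tends to $H/\sigma^2$ in case W and to $\gamma H/\sigma^2$ in case M. In case M take $w=e^{-x}$; since the limit is continuous in $x$, strict and non-strict inequalities give the same result. General events $A$ follow by approximation. ∎

## 4. Proof of Proposition 3.1

Let $\mathsf r$ be a Rayleigh variable, with density $ze^{-z^2/2}$ on $(0,\infty)$, independent of $Y$. For $|v|=m$ with $X_v(t)<\infty$, put
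$$y_v(t)=\big(X_v(t+lh)-X_v(t)\big)_{1\le l\le L}\in(-\infty,\infty]^L .$$
We need two lemmas, neither of which requires the process to be non-lattice. The first describes the first $m$ generations. For $L=0$ and a fixed time it is due to Madaule [21].

**Lemma 4.1.** *Let $g_n\ge0$ be uniformly bounded measurable functions on $\mathbb R\times(-\infty,\infty]^L$. Suppose that $g_n(x_n)\to g(x)$ whenever $x_n\to x$. Put*
$$G_n(t)=\sqrt m\sum_{|v|=m}e^{-X_v(t)}g_n\Big(\frac{X_v(t)}{\sigma\sqrt n},y_v(t)\Big),\qquad \bar g=\mathbb E\,g\big(\sqrt\delta\,\mathsf r,(Y(\delta\varepsilon l))_{l\le L}\big).$$
*Then $G_n(0)\to c_\sigma\bar gD_\infty(0)$ and $h\sum_{i\le N}G_n(t_i)\to c_\sigma\bar gI_T$ in probability.*

The second describes the remaining generations under size-biasing. Let $\Lambda_p$ be the event that $\xi_p$ is the lexicographically first vertex realizing $M_p(0)$. Set $\widehat{\mathbb P}_p=\mathbb P^*$ in case W, and $\widehat{\mathbb P}_p=\mathbb P^*(\,\cdot\mid\Lambda_p)$ in case M. By (2.1), $\widehat{\mathbb P}_p$ is in both cases the law of the first $p$ generations biased by $F_p(0)$. Moreover $\mathbb P^*(\Lambda_p)=\mathbb E[e^{-M_p}]$.

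**Lemma 4.2.** *The limit $\gamma$ exists in $(0,\infty)$. If $p/n\to q\in(0,1)$, then $\nu_n\mathbb E[F_p]\to e_q$, and under $\widehat{\mathbb P}_p$,*
$$\Big(\frac{\log F_p(0)}{\sigma\sqrt n},\Big(\frac{F_p(lh)}{F_p(0)}\Big)_{l\le L}\Big)\Longrightarrow\Big(\zeta_q,\big(e^{-Y(\tau_q\varepsilon l)}\big)_{l\le L}\Big),$$
*with $Y$ independent of $(\zeta_q,\tau_q)$. In case W, $e_q=1$, and $-\zeta_q$ and $\tau_q$ are the value and the location of the minimum of a standard Brownian motion on $[0,q]$. In case M, $e_q=\gamma/\sqrt q$ and $(\zeta_q,\tau_q)=(\sqrt q\,\mathsf r,q)$.*

The proof of Lemma 4.2 is given in Section 5.

*Proof of Lemma 4.1 and of Theorem 1.1(i).* Let $G_n^\beta(t)$ be the part of $G_n(t)$ coming from paths that stay above $-\beta$ at time $t$. We first show that
$$G_n^\beta(0)\to\theta\bar gD_\infty^\beta(0)\quad\text{in }L^1.\tag{4.1}$$

Fix $K$. Ignoring the changes of the first $K$ displacements in $y_v$ alters $G_n^\beta(0)$ by $O(Kh)$ in $L^1$. After this change, $G_n^\beta(0)=\sum_uG_u$, where $u$ runs over the vertices of generation $K$ whose path stays above $-\beta$. The $G_u$ are independent given the $\sigma$-field $\mathcal F_K$ of the first $K$ generations at time $0$. By (2.3) and Lemma A.1,
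$$\mathbb E[G_u\mid\mathcal F_K]\to\theta\bar gR(X_u+\beta)e^{-X_u},$$
and the left-hand side is bounded by $CR(X_u+\beta)e^{-X_u}$.

Let $\bar G_u$ be the same sum with $g_n$ replaced by $1$, so that $G_u\le C\bar G_u$. Split $G_u$ according to whether $\bar G_u\ge a$, and bound the variance of the small part. This gives
$$\mathbb E\Big[\Big|\sum_u\big(G_u-\mathbb E[G_u\mid\mathcal F_K]\big)\Big|\ \Big|\ \mathcal F_K\Big]\le C\sum_u\mathbb E[\bar G_u;\bar G_u\ge a\mid\mathcal F_K]+C(aD_K^\beta)^{1/2}.$$
By (2.7), the upper limit in $n$ of the last sum is at most $D_K^\beta\,\omega(M_K)$, where $\omega$ is bounded and tends to $0$ at $+\infty$. Now $M_K\to\infty$ and $(D_K^\beta)_K$ is uniformly integrable. Letting $n\to\infty$, $K\to\infty$ and $a\to0$ proves (4.1). Letting $\beta\to\infty$ gives the convergence of $G_n(0)$.

By stationarity, (4.1) holds uniformly in $t$. The map $t\mapsto D_\infty^\beta(t)$ is $L^1$-continuous, since $\mathbb E|D^\beta_K(t)-D^\beta_K(s)|\le2K|t-s|R(\beta)$ and $D^\beta_K(t)\to D^\beta_\infty(t)$ in $L^1$ uniformly in $t$. Hence
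$$h\sum_{i\le N}G_n^\beta(t_i)\to\theta\bar g\int_0^TD_\infty^\beta(t)\,dt\quad\text{in }L^1 .$$
By Lemma 2.2, $\sqrt m\,\mathbb E[W_m(t)-W_m^\beta(t);\mathcal E^m_\alpha]$ vanishes as $m\to\infty$ and then $\beta\to\infty$, uniformly in $t\le T$. The same lemma and (4.1) with $g_n=1$ give $\theta\,\mathbb E[D^\beta_\infty(t);\bigcap_m\mathcal E^m_\alpha]\le C_\alpha$ for every $\beta$. Monotone convergence in $\beta$ shows that $I_T<\infty$ a.s. and completes the proof of the lemma. Taking $g_n=1$ and integrating over $t$ instead of summing gives Theorem 1.1(i). ∎

*Proof of Proposition 3.1.* Here constants may also depend on $\varepsilon,\delta,L$ and $\chi$. Put $q=1-\delta$ and
$$\psi(s,Q)=e^{-s}\big(\chi(e^s)-\chi(Qe^s)\big)^+,\qquad s\in\mathbb R,\ Q\ge0 .$$
This function is uniformly continuous and vanishes for $Q\ge1$. It satisfies
$$0\le\psi(s,Q)\le e^{-s}\mathbf 1_{s\ge\log w},\qquad\int\psi(s,Q)\,ds=\kappa(1-Q)^+.\tag{4.2}$$
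Size-biasing each subtree gives $\pi_i=\sum_ve^{-X_v(t_i)}f_n(X_v(t_i),y_v(t_i))$, where
$$f_n(x,y)=\nu_n\mathbb E[F_p]\ \widehat{\mathbb E}_p\Big[\psi\Big(\log(\nu_nF_p(0))-x,\ \max_{1\le l\le L}e^{-y_l}\frac{F_p(lh)}{F_p(0)}\Big)\Big].$$

We approximate $f_n$ by a slowly varying function of $x$. For a function of $(x,y)$, let $\|\cdot\|$ denote the norm in $x$ of its supremum in absolute value over $y\in[-n^{1/4},\infty]^L$. By (4.2), changing the arguments of $\psi$ on an event of probability $\omega$ changes $f_n$ by at most $C\omega$ in this norm.

*Step 1: isolating free steps.* Let $\eta\in(0,q)$ and $j=\lfloor\eta n\rfloor$, and put $F'(t)=F_{p-j}(\xi_j,t)$. Let $\mathbb P'$ be $\mathbb P^*$ in case W. In case M, let $\mathbb P'$ be $\mathbb P^*$ conditioned on $\xi_p$ being the first minimizer among the descendants of $\xi_j$. Under $\mathbb P'$, the first $j$ spine families and their branches are unconditioned. They are independent of $F'$, which has the law of $F_{p-j}$ under $\widehat{\mathbb P}_{p-j}$.

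By (2.2), the first $j$ branches contribute at most $\exp(-\min_{k\le j}S_k+o_P(\sqrt n))$ to each $W_p(lh)$. The difference $S_j-\min_{k\le j}S_k$ is of order $\sqrt{\eta n}$, whereas $\log F'(0)/(\sigma\sqrt n)\Rightarrow\zeta_{q-\eta}>0$. One of the first $j$ spine families rings before time $Lh$ with probability at most $d\eta\varepsilon L+o(1)$.

There is therefore an event of $\mathbb P'$-probability at least $1-\omega(\eta)-o(1)$, with $\omega(\eta)\to0$ as $\eta\to0$, on which
$$\big|F_p(lh)-e^{-S_j}F'(lh)\big|\le e^{-n^{1/3}}e^{-S_j}F'(0),\qquad0\le l\le L,$$
and on which $\Lambda_p$ holds in case M. In that case $\widehat{\mathbb P}_p=\mathbb P'(\,\cdot\mid\Lambda_p)$. So in both cases $\widehat{\mathbb P}_p$ and $\mathbb P'$ are within $\omega(\eta)+o(1)$ in total variation. Put $Q'(y)=\max_le^{-y_l}F'(lh)/F'(0)$. Uniform continuity of $\psi$ and (4.2) now yield
$$\big\|f_n(x,y)-e_q\,\mathbb E'\big[\psi(\log(\nu_nF'(0))-S_j-x,\,Q'(y))\big]\big\|\le C\omega(\eta)+o(1).$$

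*Step 2: the local limit theorem.* Let $\varphi_\eta$ be the centred Gaussian density of variance $\eta$. Stone's local limit theorem [25] and (4.2) give, uniformly in $u$ and $Q$,
$$\mathbb E^*[\psi(u-S_j,Q)]=\frac{\kappa(1-Q)^+}{\sigma\sqrt n}\,\varphi_\eta\Big(\frac u{\sigma\sqrt n}\Big)+o(n^{-1/2}).$$
Since $S_j/\sqrt n$ is tight, the supremum over $Q$ of the error tends to $0$ in norm. Define
$$g_n(z,y)=\mathbb E'\Big[(1-Q'(y))^+\,\varphi_\eta\Big(\frac{\log(\nu_nF'(0))}{\sigma\sqrt n}-z\Big)\Big].$$
We have shown that
$$\limsup_{n\to\infty}\Big\|f_n(x,y)-\frac{\kappa e_q}{\sigma\sqrt n}\,g_n\Big(\frac x{\sigma\sqrt n},y\Big)\Big\|\le C\omega(\eta).\tag{4.3}$$

*Step 3: summation.* At any given time, the vertices with some $y_l<-n^{1/4}$ have expected total weight $\sum e^{-X_v}$ at most $Le^{-n^{1/4}}$, so they are negligible. By (4.3) and Lemma 2.3(i),
$$\pi_i=\frac{\kappa e_q}{\sigma\sqrt{nm}}\,G_n(t_i)+r_i,\qquad\limsup_n\mathbb E\Big[\sum_{i\le N}|r_i|;\mathcal E^m_\alpha\Big]\le C_\alpha\omega(\eta).$$
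The main term is at most $C_\eta W_m(t_i)/\sqrt n$. Hence (3.2) gives $\max_i\pi_i\to0$.

By Lemma 4.2, the functions $g_n$ satisfy the hypothesis of Lemma 4.1. Let $\varrho_\delta$ be the density of $\sqrt\delta\,\mathsf r$. Adding the two independent compound Poisson processes, we find
$$\bar g=\mathbb E\big[H_L(\varepsilon(\delta+\tau_{q-\eta}))\,(\varphi_\eta*\varrho_\delta)(\zeta_{q-\eta})\big].$$
As $\eta\to0$, $\varphi_\eta*\varrho_\delta\to\varrho_\delta$ uniformly, and $H_L$ is continuous. Therefore
$$\sum_{i\le N}\pi_i\to\kappa I_T\cdot\frac{c_\sigma e_q}{\sigma\varepsilon\sqrt\delta}\,\mathbb E\big[H_L(\varepsilon(\delta+\tau_q))\varrho_\delta(\zeta_q)\big]\quad\text{in probability}.$$

It remains to identify the last factor with $\Gamma_L$. In case W, the pair $(\zeta_q,\tau_q)$ has density $ze^{-z^2/2s}/(\pi s^{3/2}\sqrt{q-s})$ on $(0,\infty)\times(0,q)$, and
$$\int_0^\infty\varrho_\delta(z)\,ze^{-z^2/2s}\,dz=\sqrt{\pi\delta/2}\,\Big(\frac s{s+\delta}\Big)^{3/2}.$$
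The substitution $k=s+\delta$ gives $\Gamma_L$. In case M, $\mathbb E[\varrho_\delta(\sqrt q\,\mathsf r)]=\sqrt{\pi\delta q/2}$, which again gives $\Gamma_L$. ∎

## 5. Proof of Lemma 4.2

Throughout this section, $t$ denotes one of the times $lh$, $1\le l\le L$.

### 5.1. The additive martingale

We work under $\mathbb P^*$. Let $k$ be the first location of the minimum of $S$ on $[0,p]$. We regard $\xi_p$ itself as branch $p$; it also satisfies (2.2).

*Localization.* For every $j\le p$ we have $W_p\ge e^{-S_j}W_{p-j}(\xi_j)$, and
$$\mathbb P^*(W_{p-j}\le n^{-2})=\mathbb E[W_{p-j};W_{p-j}\le n^{-2}]\le n^{-2}.$$
A union bound and (2.2) give $\log W_p(0)=-S_k+o_P(\sqrt n)$.

By Donsker's theorem, for each $\eta>0$ the variable $\min_{|j-k|>\eta n}(S_j-S_k)/\sqrt n$ is bounded away from $0$ in probability. By (2.2) and a diagonal argument, there are integers $1\le r=r_n=o(n)$ such that the branches $j$ with $|j-k|>r$ contribute $o_P(W_p(0))$ to both $W_p(0)$ and $W_p(t)$. With probability tending to one, $r\le k\le p-4r$.

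Let $\mathcal W(s)$ be the contribution to $W_p(s)$ of the branches with $|j-k|\le r$, computed with the spine families frozen at time $0$. With probability tending to one, none of these $2r+1$ families rings before $Lh$. Hence $\mathcal W(0)/W_p(0)\to1$ in probability, and
$$W_p(t)=e^{-(S_{k-r}(t)-S_{k-r})}\,\mathcal W(t)+o_P(W_p(0)).\tag{5.1}$$

*No descendant dominates.* Given the configuration at time $0$, the vertex $\xi=\xi_p$ is a sample from the weights $e^{-X_u}/W_p$. Let $\xi',\xi''$ be two further independent samples. Write $k(u)$ for the first location of the minimum along the path of $u$, and $|u\wedge u'|$ for the generation of the last common ancestor.

Localization says that $\big||\xi\wedge\xi'|-k(\xi)\big|\le r$ with probability tending to one. By exchangeability, the same holds for the ordered pairs $(\xi',\xi)$ and $(\xi',\xi'')$. So, with probability tending to one,
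$$|\xi'\wedge\xi''|\le k(\xi')+r\le|\xi\wedge\xi'|+2r\le k+3r .$$
Thus the sum over $|v|=k+4r$ of the squared fraction of $W_p(0)$ carried by the descendants of $v$ tends to $0$ in probability. In particular the largest such fraction does.

*Stability.* We show that $\mathcal W(t)/\mathcal W(0)\to1$ in probability. Given the spine families at time $0$, the pair $(\mathcal W(0),\mathcal W(t))$ is exchangeable, by reversibility. It therefore suffices to prove $\mathcal W(t)\ge(1-o_P(1))\mathcal W(0)$.

For $v$ in generation $k+4r$ of one of the retained branches, put
$$U_v=e^{-X_v(0)}W_{p-k-4r}(v,0),\qquad U'_v=e^{-X_v(0)}W_{p-k-4r}(v,t).$$
Then $\mathcal W(0)=\sum_vU_v$ and $\max_vU_v=o_P(\mathcal W(0))$. Let $\mathcal I$ be the set of those $v$ for which no displacement between the root of its branch and $v$ has rung by time $t$. We have $\mathcal W(t)\ge\sum_{\mathcal I}U'_v$. Given the configuration at time $0$, each $v$ lies outside $\mathcal I$ with probability at most $5rt\to0$. Hence $\sum_{\mathcal I}U_v=(1-o_P(1))\mathcal W(0)$.

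Now condition on the spine and its families at time $0$, and on the evolution of the other families of generations less than $k+4r$. Then $\mathcal I$ is fixed, and the pairs $(U_v,U'_v)$ are independent, with $U'_v$ distributed as $U_v$. For some $\eta_n\to0$, the hypothesis of Lemma B.1 holds conditionally with $\eta=\eta_n$, on an event of probability tending to one. That lemma gives $\sum_{\mathcal I}U'_v=\sum_{\mathcal I}U_v+o_P(\mathcal W(0))$, as required.

*Conclusion.* By (5.1), $W_p(t)/W_p(0)=e^{-(S_{k-r}(t)-S_{k-r})}+o_P(1)$. Divide generations by $n$ and multiply times by $n$. The rings of the spine displacements then converge to a Poisson process of unit intensity on $[0,q]\times[0,\varepsilon L]$, with i.i.d. marks of law $J$. Deleting these $O_P(1)$ steps does not affect the Brownian limit of $S$, so the two limits are independent. The sum of the marks in $[0,\tau_q]\times[0,\varepsilon l]$ is distributed, jointly in $l$, as $Y(\tau_q\varepsilon l)$. This proves case W. ∎

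### 5.2. The minimum

Put $\hat S_i=S_{p-i}-S_p$, and let $\Omega_b=\{\min_{i\le p}\hat S_i\ge-b\}$ for $b\ge0$. By (2.3), $\mathbb P^*(\Omega_b)$ is of order $p^{-1/2}$.

*The spine ends near its minimum.* For $j\ge1$, let $c_j(b)=\mathbb P^*(\Lambda_j,\ \min_{i\le j}S_i\ge0,\ S_j>b)$. We have $\mathbb P^*(\Lambda_j,S_j>x)=\mathbb E[e^{-M_j};M_j>x]\le e^{-x}$. Using this with $x=b$ and with $x=2\log j$, together with (2.5), we get
$$c_j(b)\le e^{-b}\wedge Cj^{-3/2}\log^2(j+1).$$
Decompose according to the first location $p-j$ of the minimum of $S$. Applying (2.3) to the reversed walk gives
$$\mathbb P^*(\Lambda_p\setminus\Omega_b)\le C\sum_{j=1}^p(p-j+1)^{-1/2}c_j(b).$$
Hence
$$\lim_{b\to\infty}\limsup_{p\to\infty}\sqrt p\ \mathbb P^*(\Lambda_p\setminus\Omega_b)=0.\tag{5.2}$$

*Only the last branches matter.* Let $\Delta_i=|\hat S_i-\hat S_{i-1}|+\log_+V_{p-i}$. These variables are i.i.d. with finite second moment. Given the spine families, the branches $p-i$ with $i>K$ contribute to $W_p(0)$ a mean of at most $e^{-S_p}\Sigma_K$, where
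$$\Sigma_K=\sum_{K<i\le p}e^{\Delta_i-\hat S_{i-1}}.$$
We claim that under $\mathbb P^*(\,\cdot\mid\Omega_b)$, the variable $\Sigma_0$ is tight, and $\Sigma_K\to0$ in probability as $p\to\infty$ and then $K\to\infty$.

By (2.3), for $i\le p/2$ the conditional law of the last $i$ generations has density at most
$$C(1+b+|\hat S_i|)\,\mathbf 1_{\min_{j\le i}\hat S_j\ge-b}\tag{5.3}$$
with respect to the unconditioned law. In particular each fixed term of $\Sigma_0$ is tight, and
$$\mathbb E^*\big[1\wedge e^{\Delta_i-\hat S_{i-1}}\,\big|\,\Omega_b\big]\le C_b\,\mathbb E^*\big[(1+b+\hat S_{i-1}+\Delta_i)(1\wedge e^{\Delta_i-\hat S_{i-1}});\ \min_{j<i}\hat S_j\ge-b\big].$$
The right-hand side does not depend on $p$. By (2.4), its sum over $i$ is at most
$$C_b\sum_{x\ge0}\mathbb E^*\big[(2+x+\Delta_1)(1\wedge e^{\Delta_1+b-x})\big]\le C_b\,\mathbb E^*[(1+\Delta_1)^2]<\infty .$$
For $i>p/2$, the $\Delta_i$ are independent of the first half of the reversed walk. Thus
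$$\mathbb P^*\big(\max_{i>p/2}\Delta_i>\eta\sqrt p\ \big|\ \Omega_b\big)\le C_b\,p\,\mathbb P^*(\Delta_1>\eta\sqrt p)\to0 .$$
Meanwhile $\min_{i\ge\lfloor p/2\rfloor}\hat S_i/\sqrt p$ is bounded away from $0$ in probability, by Lemma A.1. The claim follows.

Lemma A.1 also shows that $\max_j(S_j-S_j(t))$ remains tight under the conditioning. So does $\max_j(V_j(t)-V_j)^+$, since the replacements are independent of $\Omega_b$. Consequently, as $p\to\infty$ and then $K\to\infty$,
$$\text{given $\Omega_b$, the branches before $p-K$ contribute $o_P(e^{-S_p})$ to $W_p(0)$ and to $W_p(t)$.}\tag{5.4}$$

*Conclusion.* Let $\Lambda^K\supset\Lambda_p$ be the event that $\xi_p$ is the first minimizer among the descendants of $\xi_{p-K}$. By (5.2) and (5.4), the symmetric difference of $\Lambda_p$ and $\Omega_b\cap\Lambda^K$ has probability $o(p^{-1/2})$ as $p$, then $K$, then $b$ tend to infinity.

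Condition on the last $K$ generations, and use (2.3), Lemma A.1 and dominated convergence. This shows that $\sqrt p\,\mathbb P^*(\Omega_b\cap\Lambda^K)$ has a finite limit. Hence so does $\sqrt p\,\mathbb P^*(\Lambda_p)$; call it $\gamma$.

To see that $\gamma>0$, note that $e^{S_p}W_p$ is tight given $\Omega_0$, because $\Sigma_0$ is. So for some constant $K'$,
$$c\,p^{-1/2}\le\mathbb P^*(W_p\le K'e^{-S_p})\le\mathbb E[W_p;\,W_p\le K'e^{-M_p}]\le K'\,\mathbb E[e^{-M_p}].$$

The same conditioning shows that, given $\Omega_b\cap\Lambda^K$,
$$\Big(\frac{-S_p}{\sigma\sqrt n},\ (S_{p-K}(lh)-S_{p-K})_{l\le L}\Big)\Longrightarrow\big(\sqrt q\,\mathsf r,\ (Y(q\varepsilon l))_{l\le L}\big).$$
For fixed $K$ we have $\sum_{|u|=K}|e^{-X_u(t)}-e^{-X_u(0)}|\to0$ in $L^1(\mathbb P)$. By absolute continuity and (5.3), the minimum of the subtree of $\xi_{p-K}$, measured from its root, therefore changes by $o_P(1)$ between times $0$ and $t$. Together with (5.4), this gives
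$$e^{-M_p(t)}/e^{-M_p(0)}=e^{-(S_{p-K}(t)-S_{p-K})}+o_P(1)$$
on $\Omega_b\cap\Lambda^K$, as $p\to\infty$ and then $K\to\infty$. Letting $b\to\infty$ proves case M. ∎

**Remark 5.1.** In the non-lattice case, Chataignier and Luo [11] prove that $\mathbb P(M_p<\frac32\log p-x)\sim C^*xe^{-x-x^2/(2\sigma^2p)}$, uniformly for $x$ of order $\sqrt p$. Here $C^*$ is Aïdékon's constant. Integrate $e^z\,\mathbb P(M_p<-z)$ over $z\in[\sigma\sqrt p,2\sigma\sqrt p]$. Their result gives the equivalent $C^*\sigma^2p^{-1/2}\,\mathbb P(1<\mathsf r<2)$, and Lemma 4.2 gives $\gamma p^{-1/2}\,\mathbb P(1<\mathsf r<2)$. Hence $\gamma=\sigma^2C^*$. We do not use this elsewhere.

## 6. Proof of Proposition 3.2

Let $m$ be large and $b=4\log m$. Let $m^{1/8}\le j<j'\le(2j+1)\wedge m$. We first prove that for every $t\in[0,T]$ and $z>0$,
$$\mathbb P\big(D^b_{j'}(t)-D^b_j(t)>z,\ \mathcal E^m_\alpha\big)\le\frac{C_\alpha}{z\sqrt j}.\tag{6.1}$$

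We omit $t$ and put $k=\lfloor j/3\rfloor$. For $|v|=j$, let $U_v$ be the contribution of the descendants of $v$ to $D^b_{j'}$ if $v_k$ is admissible, and $0$ otherwise. On $\mathcal E_\alpha^m$ we have $D^b_{j'}=\sum_vU_v$. Given the first $j$ generations, the $U_v$ are independent and their total mean is at most $D^b_j$. Since $b\le\sqrt j$,
$$U_v\le C(\sqrt j+|X_v|)e^{-X_v}\Xi_v,\qquad \Xi_v=\sum_{|u|=j',\,u_j=v}\Big(1+\frac{|X_u-X_v|}{\sqrt j}\Big)e^{-(X_u-X_v)}.$$
The $\Xi_v$ are copies of a variable $\Xi$ with $\mathbb E\Xi\le C$, and are independent of the first $j$ generations. By (2.1),
$$\phi(z):=\mathbb E\,\#\{v:U_v>z\}\le\mathbb E^*\big[e^{S_j};\ e^{S_j}<C(\sqrt j+|S_j|)\Xi/z,\ A_k\big].$$

Write $S_j=S_k+S'+S''$, where $S'$ and $S''$ are the increments over two further blocks of about $j/3$ steps. On the event above, one of the following holds:
$$e^{S_j}<2C(\sqrt j+|S_k|+|S'|)\,\Xi/z\qquad\text{or}\qquad e^{S_j}<2C|S''|\,\Xi/z .$$
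Apply (2.6) to $S''$ in the first case and to $S'$ in the second, and then use Lemma 2.2. This gives $\phi(z)\le C_\alpha/(z\sqrt j)$.

Truncating the $U_v$ at $z$ can only lower their means. By the conditional Chebyshev inequality, the probability in (6.1) is therefore at most $\phi(z)+z^{-2}\int_0^z2s\phi(s)\,ds$. This proves (6.1).

We now chain over dyadic generations. Let $j_r=\lfloor m2^{-r}\rfloor$ for $0\le r\le r_0$, where $r_0$ is the last index with $j_r\ge m^{1/8}$. For $K\ge1$, put
$$a_r=K\sqrt m\,2^{-r/4},\qquad\eta_r=K^{-1/2}2^{-r/8},\qquad\mathcal B_r=\Big\{\sup_{t\le T}D^b_{j_r}(t)>a_r\Big\}.$$
Apply Lemma 2.1 with $\vartheta=1/10$ and a grid of mesh at most $\eta_r/(10j_r)$ with at most $Cj_r/\eta_r$ points. On $\mathcal B_r\setminus\mathcal B_{r+1}$, outside an event of probability $\eta_r$, there is a grid point at which
$$D^b_{j_r}-D^b_{j_{r+1}}>\big(\tfrac9{10}-2^{-1/4}\big)a_r\ge a_r/20 .$$
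By (6.1),
$$\mathbb P\big((\mathcal B_r\setminus\mathcal B_{r+1})\cap\mathcal E^m_\alpha\big)\le\eta_r+\frac{C_\alpha\sqrt{j_r}}{\eta_ra_r}\le C_\alpha K^{-1/2}2^{-r/8}.$$
Lemma 2.1 and Markov's inequality give $\mathbb P(\mathcal B_{r_0})\le Cj_{r_0}R(b)/a_{r_0}\le Cm^{-1/8}\log m$. Summing over $r$ and using (2.9), we obtain
$$\limsup_{m\to\infty}\mathbb P(\mathcal B_0)\le Ce^{-\alpha}+C_\alpha K^{-1/2}.$$
Let $K\to\infty$ and then $\alpha\to\infty$. ∎

## 7. Proof of Theorem 1.3

### 7.1. Upper bounds

Let $a'\in(-1/2,1)$, and let $m$ be a power of $2$. Call an interval of length $1/m$ *bad* if it contains a time $t$ with $\max_{m\le n\le2m}W_n(t)>m^{a'}$. Apply Lemma 2.1, the conditional maximal inequality for $W_n$, and (2.8) with $\beta=4\log m$. An interval is then bad with probability at most
$$C\,\mathbb E[1\wedge2m^{-a'}W_m]\le Cm^{-a'-1/2}\log m .$$

If $a'<a$, every point of $E_a$ lies in bad dyadic intervals of infinitely many lengths. The expected sum of the $s$-th powers of the lengths of all bad dyadic intervals in $[0,T]$ is finite for $s>\frac12-a'$. This gives $\dim_HE_a\le\frac12-a$. For $a'>1/2$ we may take $s=0$, which shows that $E_a$ is empty when $a>1/2$.

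A set of packing dimension less than $\frac12+a'$ is a countable union of sets of upper Minkowski dimension less than $\frac12+a'$. By Borel–Cantelli, each of these a.s. meets only finitely many bad dyadic intervals. This proves the first half of (ii).

### 7.2. Lower bounds

We start with an estimate at a fixed time.

**Lemma 7.1.** *For large $m$ and $0\le z\le\sqrt m$, we have $\mathbb P(\min_{|u|\le m}X_u<-z)\ge ce^{-z}$.*

*Proof.* Let $\mathcal L$ be the set of $u$ with $|u|\le m$ that are the first on their line of descent to lie below $-z$. Put $W_{\mathcal L}=\sum_{u\in\mathcal L}e^{-X_u}$ and $\tau=\min\{j:S_j<-z\}$. By (2.1),
$$\mathbb P(\mathcal L\ne\emptyset)=\mathbb E^*[W_{\mathcal L}^{-1};\tau\le m],$$
and $\mathbb P^*(\tau\le m)\ge c$ by the central limit theorem. Given the spine families, on $\{\tau\le m\}$ the mean of $W_{\mathcal L}$ is at most $\sum_{j<\tau}e^{-S_j}V_j$. So, by (2.4),
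$$\mathbb P^*(W_{\mathcal L}>Ke^z,\ \tau\le m)\le\mathbb E^*\sum_{j<\tau}1\wedge\frac{e^{-S_j-z}V_j}K\le C\sum_{x\ge0}(1+x)\,\mathbb E^*\Big[1\wedge\frac{e^{-x}V_0}K\Big].$$
Since $\mathbb E^*\log_+^2V_0<\infty$, the last sum tends to $0$ as $K\to\infty$. Fixing $K$ large proves the lemma. ∎

Fix $a\in(-1/2,1/2)$. Say that there is an *$m$-descent* at time $t$ if some line of descent is above $\sqrt m/4$ in generation $m$ and below $-a\log m-1$ in some generation in $[m,2m]$. Let $E''_a$ be the set of times with an $m$-descent for infinitely many $m$. Then $E''_a\subset E'_a$, and we prove the lower bounds for $E''_a$.

Let $\dim_P\mathcal K>s>\frac12+a$. After passing to a compact subset, we may assume that every non-empty relatively open subset of $\mathcal K$ has upper Minkowski dimension greater than $s$ [8, Section 2.8]. Take $T$ with $\mathcal K\subset[0,T]$, and let $\mathcal K_0$ be countable and dense in $\mathcal K$. Choose $\iota>0$ with $s(1-\iota)>\frac12+a$.

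**Lemma 7.2.** *Let $t_0\in\mathcal K_0$ and $m_0\ge1$. Almost surely on the event that the tree survives at time $t_0$, every neighbourhood of $t_0$ contains a time $t\in\mathcal K_0$ at which the tree survives and there is an $m$-descent for some $m\ge m_0$.*

*Proof.* Let $g:\mathbb R\to[0,1]$ be continuous, non-zero and supported in $(1/4,1/2)$. For $|v|=m$, put $x_v(t)=e^{-X_v(t)}g(X_v(t)/\sqrt m)$. By Lemma 4.1 with $L=0$ and stationarity, there is $c'>0$ such that $\sqrt m\sum_vx_v(t)-c'D_\infty(t)\to0$ in probability, uniformly in $t$. Also $D_\infty(t)\to D_\infty(t_0)$ in probability as $t\to t_0$, because each $D^\beta_\infty$ is $L^1$-continuous.

Fix $\eta>0$. For every sufficiently small neighbourhood $\mathcal N$ of $t_0$, all large $m$ and all $t\in\mathcal N$, we thus have
$$\mathbb P\Big(\sqrt m\sum_vx_v(t)<\tfrac12c'D_\infty(t_0)\Big)\le\eta.\tag{7.1}$$
For infinitely many $m$ there is a set $\mathcal T\subset\mathcal K_0\cap\mathcal N$ of at least $m^{s(1-\iota)}$ points at mutual distances at least $m^{-1+\iota}$. By (7.1) and Markov's inequality, outside an event of probability $2\eta$,
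$$\sum_{t\in\mathcal T}\sum_vx_v(t)\ge\tfrac14c'D_\infty(t_0)\,m^{s(1-\iota)-1/2}.$$

Next, $\max_{\mathcal T}x_v\ge\sum_{t}x_v(t)-\sum_{t\ne t'}x_v(t)\wedge x_v(t')$, and
$$\mathbb E\sum_v\sum_{t\ne t'}x_v(t)\wedge x_v(t')\le\sum_{t\ne t'}\rho(|t-t'|)^m\le Cm^2e^{-cm^\iota}.$$
Hence, on $\{D_\infty(t_0)>0\}$ and outside an event of probability $2\eta+o(1)$, the quantity $m^{-a}\sum_v\max_{\mathcal T}x_v$ exceeds any prescribed constant.

For each $v$ with $\max_{\mathcal T}x_v>0$, choose a time $t(v)\in\mathcal T$ attaining the maximum. These times are $\mathcal G_m$-measurable. Apply Lemma 7.1 to the subtree of $v$ at time $t(v)$, with $z=X_v(t(v))+a\log m+1\in[0,\sqrt m]$. Given $\mathcal G_m$, with probability at least $cm^{-a}x_v(t(v))$, there is an $m$-descent through $v$ whose endpoint has infinitely many descendants at that time. Here we have multiplied by the survival probability, since the subtree of the first such endpoint is independent of its selection. These events are conditionally independent over $v$.

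So the desired time exists in $\mathcal N$ on $\{D_\infty(t_0)>0\}$, outside an event of probability $2\eta$. Shrinking $\mathcal N$ lets $\eta\to0$, and $D_\infty(t_0)>0$ a.s. on survival. ∎

*End of the proof of Theorem 1.3.* Let $\mathcal A$ be the closure of the set of $t\in\mathcal K_0$ at which the tree survives. It is non-empty with positive probability. Let $O_{m_0}$ be the interior of the set of times with an $m$-descent for some $m\ge m_0$.

A descent involves finitely many displacements, and a.s. no clock rings at a time in $\mathcal K_0$. By Lemma 7.2, each $O_{m_0}\cap\mathcal A$ is therefore a.s. dense in $\mathcal A$. Baire's theorem shows that $E''_a\cap\mathcal K\ne\emptyset$ a.s. on $\{\mathcal A\ne\emptyset\}$. This completes (ii).

For (i), let $0<s'<\frac12-a$. Let $\mathcal P$ be an independent dyadic fractal percolation of $[0,1]$ with retention probability $2^{-s'}$. With positive probability it has Hausdorff dimension $1-s'>\frac12+a$, and it a.s. misses any given set of Hausdorff dimension less than $s'$ [8, Chapter 3]. By what we have just proved, $\mathcal P$ meets $E''_a$ with positive probability. So $\dim_H(E''_a\cap[0,1])\ge s'$ with positive probability. The dynamics is ergodic under the unit time shift, whence $\dim_HE''_a\ge s'$ a.s. ∎

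*Proof of Corollary 1.4.* Multiply all positions by $\log(2+\sqrt3)$. Then (1.1) and (1.2) hold, so the origin is visited finitely often at a fixed time. A visit to $0$ in generation $n$ forces $W_n\ge1$. The exceptional set is therefore contained in $E_0$. It contains $E''_0$, because with nearest-neighbour steps every $m$-descent for $a=0$ passes through $0$ after generation $m$. Both sets have dimension $1/2$. ∎

## Appendix A. Resampling a conditioned random walk

**Lemma A.1.** *Let $\bar S$ be the spine walk at time $0$, or its time reversal, over $k$ steps, where $k/n\to q>0$. Let $nh\to\varepsilon$, fix $x\ge0$, and condition on $\min_{j\le k}\bar S_j\ge-x$. Then $(\bar S_{\lfloor ks\rfloor}/(\sigma\sqrt k))_{s\le1}$ converges in law to the Brownian meander. Jointly, the rings of the $k$ displacements before time $Lh$, with times multiplied by $n$ and marked by the change of the displacement, converge to an independent Poisson process of rate $q$ on $[0,\varepsilon L]$ with i.i.d. marks of law $J$.*

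*Proof.* The first statement is classical; see [9] and [2, Lemma 2.3]. The endpoint of the meander is distributed as $\mathsf r$.

The clocks are independent of the walk, and we condition on them. Outside an event of small probability, boundedly many displacements ring, each rings once, and all have indices in $[\eta k,k]$ for some small $\eta>0$. Let $\tilde S$ be the walk with these steps set to zero. It is independent of the removed steps and of their marks.

Suppose that $\tilde S$ stays above $-x$, and that on $[\eta k,k]$ it exceeds the sum of the absolute values of the removed steps. Then $\bar S$ stays above $-x$. Given the removed steps and their marks, this event has probability $(1+o(1))\theta R(x)/\sqrt k$, because the meander is positive on $[\eta,1]$. Here $\theta$ and $R$ are those of $\bar S$. On this event the rescaled path $\bar S$ converges to the meander.

Let $f$ be a continuous functional of the path and the marked rings with values in $[0,1]$. Fatou's lemma and (2.3) show that the lower limit of the conditional expectation of $f$ is at least its expectation under the claimed limit. Applying this also to $1-f$ finishes the proof. ∎

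## Appendix B. Sums without a dominant term

The following is a quantitative form of the classical relative stability of such sums.

**Lemma B.1.** *Let $(U_v,U'_v)$ be countably many independent pairs of non-negative variables, with $U'_v$ distributed as $U_v$ and $\Sigma=\sum_vU_v<\infty$ a.s. Suppose that $\mathbb P(\max_vU_v\ge\eta\Sigma)\le\eta$. Then, for every index set $\mathcal I$ and an absolute constant $C$,*
$$\mathbb P\Big(\Big|\sum_{\mathcal I}U_v-\sum_{\mathcal I}U'_v\Big|>\eta^{1/6}\Sigma\Big)\le C\eta^{1/6}.$$

*Proof.* We may assume that $\eta$ is small. The hypothesis gives $\mathbb P(\Sigma=0)\le\eta$, so a median $\beta$ of $\Sigma$ is positive. Put $z=\sqrt\eta\,\beta$, and let $\mathsf N$ be the number of $v$ with $U_v>z$ and $\Sigma-U_v\le\beta$.

Always $\mathsf N\le1+\eta^{-1/2}$. If $\mathsf N\ge1$, then $\max_vU_v/\Sigma\ge z/(z+\beta)\ge\eta$. Hence $\mathbb E\mathsf N\le2\sqrt\eta$. By independence, $\mathbb E\mathsf N\ge\frac12\sum_v\mathbb P(U_v>z)$. Therefore $\sum_v\mathbb P(U_v>z)\le4\sqrt\eta$.

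Outside an event of probability $8\sqrt\eta$, we may thus truncate all the variables at $z$. The sum $\sum_vU_v\wedge z$ has a finite mean $\mu$ and variance at most $z\mu$. Comparing with the median gives $|\mu-\beta|\le3\sqrt{z\mu}$, so $\mu=(1+O(\eta^{1/4}))\beta$. In particular $\mathbb P(\Sigma<\beta/2)\le C\sqrt\eta$. The difference of the two truncated sums over $\mathcal I$ is centred, with variance at most $4z\mu\le C\sqrt\eta\,\beta^2$. Chebyshev's inequality concludes the proof. ∎
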